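\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand\RR{\mathbb{R}}
\newcommand\Pl{\operatorname{Pl}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Res{\mathcal{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\title{A planar Robin problem whose Pleijel constant is zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Pleijel constant of a planar domain depends on the boundary condition, and that it can vanish. On one side of a rectangle we impose a Robin condition whose coefficient is any non-constant, even, periodic analytic function, and on the other sides the Neumann condition. For almost every aspect ratio, every eigenfunction of rank $k$ then has between $k^{1/2-o(1)}$ and $k^{3/4+o(1)}$ nodal domains, and the number is $k^{1/2+o(1)}$ for almost all $k$. The Pleijel constant is therefore $0$, however small the coefficient, while it equals $2/\pi$ in the Dirichlet and Neumann cases. This answers in the negative, for Lipschitz domains, a question of Hassannezhad and Sher. Examples in all dimensions follow.
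\end{abstract}

\section{Introduction}

\subsection{Problem and results}

This paper studies how the boundary condition affects the number of nodal domains of high eigenfunctions. Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded Lipschitz domain, and let $h\in L^\infty(\partial\Omega)$ be real. We write $(\mu_k(\Omega,h))_{k\ge1}$ for the eigenvalues, repeated according to multiplicity, of the Laplacian with the Robin condition $\partial_{\mathbf n}u+hu=0$. The Neumann condition is the case $h=0$. For a real eigenfunction $u$, let $\nu(u)$ be the number of connected components of $\{x\in\Omega\,;\,u(x)\ne0\}$. The \emph{Pleijel constant} is
\[
\Pl(\Omega,h):=\limsup_{k\to\infty}\frac1k\max\{\nu(u)\,;\,u\text{ is an eigenfunction associated with }\mu_k(\Omega,h)\}.
\]
Its analogue for the Dirichlet condition is denoted by $\Pl^D(\Omega)$.

Courant's theorem bounds these constants by $1$. Pleijel \cite{Ple} for $n=2$, and B\'erard and Meyer \cite{BM} in general, proved that $\Pl^D(\Omega)\le\gamma(n)$ for an explicit $\gamma(n)<1$. Polterovich \cite{Pol} obtained the same bound for the Neumann problem on piecewise analytic planar domains. L\'ena then treated all dimensions and the Robin condition.

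\begin{thm}[\cite{Len}]
If $\partial\Omega$ is $C^{1,1}$ and $h$ is Lipschitz and non-negative, then $\Pl(\Omega,h)\le\gamma(n)$.
\end{thm}

Hassannezhad and Sher \cite{HS} removed the sign condition and lowered the constant. De Ponti, Farinelli and Violo \cite{DFV} extended the Neumann case to Lipschitz domains. None of these bounds distinguishes between boundary conditions, and neither do the known exact values. For a rectangle whose squared side ratio is irrational, the Dirichlet and Neumann constants both equal $2/\pi$ (see \cite{Pol,HH}), the value which Polterovich conjectured to be the largest possible in the plane. For the disk, the constant is $0.4613\ldots$ in the Dirichlet and Neumann cases \cite{Bob}, and also for generic constant $h$ \cite{HS}. This led to the following open question.

\begin{question}[\cite{HS}]\label{q}
Is $\Pl(\Omega,h)=\Pl^D(\Omega)$ for every sufficiently regular domain, for instance every Lipschitz or $C^{1,1}$ domain?
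\end{question}

A related problem is whether Pleijel's theorem has a counterpart from below. In their list of open problems, Bonnaillie-No\"el, Helffer and Hoffmann-Ostenhof \cite[Section 6.1]{BHH} point out that the Pleijel constant is positive for every domain that can be worked out explicitly. Stern's eigenfunctions of the square have only two nodal domains (see \cite{BH}), but they are special elements of multiple eigenspaces and say nothing about the upper limit. On closed manifolds the constant can vanish because of a continuous symmetry. This happens for generic flat tori, and for the circle bundles of Jung and Zelditch \cite{JZ}. To our knowledge, no planar domain was known to have Pleijel constant zero, for any of the boundary conditions above.

Let $\Omega_a:=(0,\pi)\times(0,a)$. Given a function $p$, let $h_p$ be equal to $p(x)$ on the top side $\{y=a\}$ and to $0$ on the three other sides.

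\begin{thm}\label{main}
Let $p:\RR\to\RR$ be real-analytic, even, $2\pi$-periodic and non-constant. For almost every $a>0$, the following holds.
\begin{enumerate}
\item[i.] Every real eigenfunction $u$ associated with $\mu_k(\Omega_a,h_p)$ satisfies
\[
k^{1/2-o(1)}\le\nu(u)\le k^{3/4+o(1)}\qquad(k\to\infty).
\]
\item[ii.] For $k$ in a set of natural density one, every such eigenfunction satisfies $\nu(u)=k^{1/2+o(1)}$.
\end{enumerate}
The terms $o(1)$ do not depend on $u$. In particular,
\[
\Pl(\Omega_a,h_p)=0,\qquad\text{whereas}\qquad\Pl^D(\Omega_a)=\Pl(\Omega_a,0)=\frac2\pi .
\]
\end{thm}

One can take $p(x)=\varepsilon\sin^2x$ with $\varepsilon>0$ arbitrarily small. Then $h_p$ is the restriction of a smooth non-negative function on $\overline{\Omega_a}$. The hypothesis that $p$ is non-constant is necessary, since for constant $p$ the product eigenfunctions give $\Pl(\Omega_a,h_p)\ge2/\pi$. The theorem also shows that no lower bound $\nu\ge k^{3/4+\delta}$ holds for all planar Robin problems, even along a subsequence. The phenomenon persists in higher dimensions.

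\begin{thm}\label{boxes}
Let $n\ge3$, and let $p$ and $a$ be as in Theorem \ref{main}. Consider the box $\Omega_a\times\prod_{i=3}^n(0,a_i)$, with $h=p(x)$ on the face $\{y=a\}$ and $h=0$ on the other faces. For almost every $(a_3,\dots,a_n)$, every eigenfunction of rank $k$ has at most $k^{1-\frac1{2n}+o(1)}$ nodal domains. The Pleijel constant is thus zero, while the Dirichlet one is positive.
\end{thm}

Our domains have corners, so the $C^{1,1}$ version of Question \ref{q} is not settled here. We do not decide whether a planar Dirichlet or Neumann problem can have Pleijel constant zero. We also do not know whether $3/4$ can be replaced by $1/2$ for all $k$.

\subsection{Overview of the paper}

Theorem \ref{main} is proved in Section \ref{secProof}. A product eigenfunction of the rectangle is a sum of two real plane waves of equal amplitude, and this equality produces its checkerboard pattern. If the amplitudes differ, the cells merge into stripes. We show that a non-constant $p$ makes them differ, away from a thin set, for \emph{every} high eigenfunction. The opening of one nodal crossing under a perturbation of a rectangle was studied at low energy in \cite{BGM}. At high energy the eigenvalues come arbitrarily close to each other, so perturbation series cannot be used, and we proceed in two steps.

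The first step shows that the Fourier coefficients of $u$ in the variable $x$ decay exponentially outside one window of length $k^{o(1)}$. The scheme comes from the theory of Anderson localization: exponential weights \cite{CT}, and the exclusion of double resonances \cite{FS}. A sieve argument shows that resonances are sparse.

The second step introduces the conjugate Fourier series $v$ of $u$. The zeros of a complex eigenfunction also govern the nodal count in \cite{JZ}. We use them through the following planar form of an observation of Gichev \cite{Gic}.

\begin{prop}\label{propCommon}
Let $\Omega\subset\RR^2$ be a convex domain, and let $u,v$ be real solutions of $\Delta w+\mu w=0$ in $\Omega$. If $D$ is a nodal domain of $u$ whose closure is a compact subset of $\Omega$, then $v$ vanishes somewhere on $\partial D$.
\end{prop}

At a common zero of $u$ and $v$, the two amplitudes almost agree. Their difference is a slowly varying exponential sum, which we bound from below by means of the next result.

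\begin{prop}\label{propSum}
Let $\gamma>0$. There are $X_0$ and $C$, depending only on $\gamma$, with the following property. Let $X\ge X_0$, let $\Theta\subset\RR$ be a set whose points are at mutual distance at least $1$, and let $\theta_0\in\Theta\cap[0,e^X]$. Suppose that $f(t)=\sum_{\theta\in\Theta}f_\theta e^{i\theta t}$ satisfies
\[
|f_\theta|\le e^{X-\gamma||\theta|-\theta_0|}\quad\text{for all }\theta\in\Theta,\qquad|f_{\theta_0}|\ge e^{-X}.
\]
Then $\max_J|f|\ge\exp(-CX^4)$ for every real interval $J$ of length $e^{-X}$.
\end{prop}

These two propositions, and two lemmas on resonances, are proved in Section \ref{secAux}. Section \ref{secBox} contains the proof of Theorem \ref{boxes}.

\section{Proof of the main theorem}\label{secProof}

\subsection{Preliminaries}

We write $\Omega=\Omega_a$, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. The letters $c$ and $C$ denote positive constants depending only on $a$ and $p$. The Robin Laplacian is associated with the form
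\[
q(w,w')=\int_\Omega\nabla w\cdot\nabla w'+\int_0^\pi p(x)\,w(x,a)w'(x,a)\,dx
\]
on $H^1(\Omega)$. The trace inequality gives
\begin{equation}\label{form}
\tfrac12\|\nabla w\|^2-C\|w\|^2\le q(w,w)\le2\|\nabla w\|^2+C\|w\|^2 .
\end{equation}
By the min-max principle, $ck\le\mu_k\le Ck$ for large $k$.

Let $u$ be a real eigenfunction with eigenvalue $\mu=\kappa^2$. Throughout, $\kappa$ is assumed to be large. We expand
\[
u(x,y)=\sum_{m\ge0}u_m(y)\cos mx,\qquad p(x)\cos m'x=\sum_{m\ge0}P_{mm'}\cos mx ,
\]
and set $b_m:=u_m(a)$, $g_m:=u_m'(a)$ and $A_m:=\max_{[0,a]}|u_m|$. Testing the equation against functions $w(y)\cos mx$ gives
\begin{equation}\label{system}
u_m(y)=\alpha_m\cos(\xi_my),\qquad\xi_m:=\sqrt{\mu-m^2},\qquad g_m=-\sum_{m'}P_{mm'}b_{m'} ,
\end{equation}
with $\alpha_m\in\RR$. The number $\xi_m$ is imaginary for $m>\kappa$. The explicit form of $u_m$ shows that
\begin{equation}\label{elem}
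|b_m|\le A_m\le C(|b_m|+|g_m|),\qquad|g_m|\le|\xi_m|A_m .
\end{equation}
The sequence $b$ lies in $\ell^2$. It is not zero, since $b=0$ would give $g=0$ and then $u=0$. As $p$ is analytic, there is $\rho>0$ such that $|P_{mm'}|\le Ce^{-4\rho|m-m'|}$. We put
\[
C_0:=\sup_m\sum_{m'}|P_{mm'}|e^{3\rho|m-m'|}<\infty .
\]

We shall use the following form of the two-constants theorem \cite[Section 4.3]{Ran}. Let $J\subset J_0$ be compact real intervals, let $r=|J_0|$, and let $f$ be holomorphic with $|f|\le M$ in the $\delta r$-neighborhood of $J_0$. If $\dist(z,J_0)\le\delta r/2$, the harmonic measure of $J$ at $z$ is at least $c_\delta/\log(2r/|J|)$. Hence
\begin{equation}\label{two}
\log\frac{M}{\max_J|f|}\le C_\delta\,\log\frac{2r}{|J|}\,\log\frac M{|f(z)|}.
\end{equation}

\subsection{First main step: localization of the Fourier coefficients}

We call an integer $m\ge0$ \emph{resonant} if $|\xi_m\sin(\xi_ma)|<2C_0|\cos(\xi_ma)|$, and denote by $\Res$ the set of resonant integers. It depends on $\mu$ but not on $u$. By \eqref{system},
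\begin{equation}\label{nonres}
|b_m|\le\frac1{2C_0}\sum_{m'}|P_{mm'}||b_{m'}|\qquad\text{for }m\notin\Res .
\end{equation}
Every resonant $m$ satisfies
\begin{equation}\label{lattice}
\Big|\frac{a^2}{\pi^2}(\mu-m^2)-l^2\Big|\le C\qquad\text{for some integer }l .
\end{equation}
Indeed, if $\xi_m$ is real, write $\xi_m=\pi l/a+t$ with $|t|\le\pi/(2a)$. Then $a\xi_m|t|\le|\xi_m\tan(\xi_ma)|<2C_0$, which gives \eqref{lattice}. If $\xi_m=i\tau$, then $\tau\tanh(\tau a)<2C_0$, so $\tau\le C$ and we take $l=0$. In particular $m^2\le\mu+C$ on $\Res$.

Let $s:=\lceil10\log\log\kappa\rceil$, let $Q$ be the product of the first $s$ odd primes, and set
\[
L:=Q^{15},\qquad G:=\lceil\log^2\kappa\rceil .
\]
Since $3^s\le Q\le e^{Cs\log s}$, we have $(\log\kappa)^{100}\le L\le\kappa^{o(1)}$.

For a finite interval $\Lambda$ of non-negative integers, let $V_\Lambda\subset H^1(\Omega)$ consist of the functions $\sum_{m\in\Lambda}w_m(y)\cos mx$. Let $H_\Lambda$ be the self-adjoint operator associated with the restriction of $q$ to $V_\Lambda$. The next two lemmas are the only places where values of $a$ are excluded.

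\begin{lem}\label{lemSparse}
For almost every $a$, any $L$ consecutive integers contain at most $CL(\log\kappa)^{-4}$ resonant ones.
\end{lem}

\begin{lem}\label{lemLevels}
For almost every $a$, there is $T_0$ such that the following holds for all integers $T\ge T_0$. Let $\Lambda,\Lambda'\subset[0,T]$ be intervals with $\max\Lambda<\min\Lambda'$ and $\min\Lambda'\ge T_0$. If $E,E'\le T^2$ are eigenvalues of $H_\Lambda$ and $H_{\Lambda'}$ respectively, then $|E-E'|\ge T^{-10}$.
\end{lem}

We fix $a$ for which both lemmas hold and $a^2/\pi^2$ is irrational. Let $\Res^G$ be the set of integers $m\ge0$ with $\dist(m,\Res)\le G$. We call its maximal intervals \emph{clusters}. By Lemma \ref{lemSparse}, at most half of any $L$ consecutive integers belong to $\Res^G$. In particular, a cluster has fewer than $L$ elements.

\begin{prop}\label{propLoc}
After multiplication of $u$ by a constant, there is $m_0\in\Res$ such that
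\begin{equation}\label{loc}
|b_{m_0}|=1,\qquad A_m\le C\min\big\{1,e^{\rho(2L-|m-m_0|)}\big\}\quad\text{for all }m .
\end{equation}
The cluster containing $m_0$ depends only on $\mu$. Moreover, there is an integer $m_1$ with $1\le|m_1-m_0|\le C$ and $A_{m_1}\ge c/\kappa$.
\end{prop}

\begin{proof}
Call a cluster $\Lambda$ \emph{critical} if $H_\Lambda$ has an eigenvalue within $\kappa^{-11}$ of $\mu$. All clusters lie in $[0,2\kappa]$, and all but the first begin after $G$. Lemma \ref{lemLevels} with $T=\lceil2\kappa\rceil$ shows that at most one cluster is critical.

Let $\Lambda$ be a non-critical cluster. Put $u_\Lambda:=\sum_{m\in\Lambda}u_m\cos mx$, and $r_m:=\sum_{m'\notin\Lambda}P_{mm'}b_{m'}$ for $m\in\Lambda$. For $w\in V_\Lambda$, the eigenvalue equation gives
\[
\Big|q(u_\Lambda,w)-\mu\int_\Omega u_\Lambda w\Big|=\Big|\int_0^\pi p\,(u-u_\Lambda)(x,a)\,w(x,a)\,dx\Big|\le C\|r\|_{\ell^2(\Lambda)}\|w\|_{H^1}.
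\]
Every eigenvalue $E$ of $H_\Lambda$ satisfies $(E+C)/|E-\mu|\le C\kappa^{13}$. By \eqref{form} and the spectral theorem, $\|u_\Lambda\|_{H^1}\le C\kappa^{13}\|r\|_{\ell^2(\Lambda)}$. Taking the trace, we get
\begin{equation}\label{cluster}
\max_\Lambda|b_m|\le\kappa^{14}\max_\Lambda|r_m| .
\end{equation}

Now let $\psi$ be a bounded $1$-Lipschitz function on the non-negative integers which is constant on each cluster. Set $z_m:=e^{2\rho\psi(m)}|b_m|$ and $Z:=\max z_m>0$. For $t>0$, consider also $\tilde z_m:=e^{\rho\min(t,\dist(m,\Res))}z_m$. By \eqref{nonres} and the definition of $C_0$, we have $\tilde z_m\le\frac12\max\tilde z$ for $m\notin\Res$. So $\tilde z$ attains its maximum on $\Res$, where it equals $z$. Letting $t\to\infty$, we obtain
\begin{equation}\label{decay}
z_m\le e^{-\rho\dist(m,\Res)}Z .
\end{equation}
If $m\in\Lambda$ and $m'\notin\Lambda$, the interval from $m$ to $m'$ contains an integer outside $\Res^G$. Hence $|m-m'|+\dist(m',\Res)\ge G$, and \eqref{decay} yields $e^{2\rho\psi(m)}|r_m|\le C_0e^{-\rho G}Z$. By \eqref{cluster}, we have $z_m\le C_0\kappa^{14}e^{-\rho G}Z<Z$ on every non-critical cluster. Thus a critical cluster $\Lambda_0$ exists, and $z$ attains its maximum only on $\Lambda_0\cap\Res$.

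Taking $\psi=0$, we find $m_0\in\Lambda_0\cap\Res$ at which $|b_m|$ is maximal, and we normalize $|b_{m_0}|=1$. Next, let $\psi_0(m)$ be the number of integers outside $\Res^G$ that lie between $\Lambda_0$ and $m$, with $m$ included. Taking $\psi=\min(t,\psi_0)$, which vanishes on $\Lambda_0$, and letting $t\to\infty$, we get $|b_m|\le e^{-2\rho\psi_0(m)}$. By \eqref{system}, also $|g_m|\le C_0e^{-2\rho\psi_0(m)}$. Since $\psi_0(m)\ge\frac12|m-m_0|-L$, the bound \eqref{loc} follows from \eqref{elem}.

For the last statement, write $p=\sum_jp_je^{ijx}$ and fix $j\ge1$ with $p_j\ne0$. Then $P_{m+j,m}=p_j+p_{2m+j}$ tends to $p_j$ as $m\to\infty$. Also, $p(x)\cos mx$ is never a multiple of $\cos mx$. Hence, whatever the value of $m_0$, there is $m'$ with $1\le|m'-m_0|\le C$ and $|P_{m'm_0}|\ge c$. By \eqref{system} and \eqref{elem},
\[
c\le C\kappa A_{m'}+\sum_{m\ne m_0}|P_{m'm}||b_m| .
\]
Since $|b_m|\le1$, the terms with $|m-m_0|$ larger than a suitable constant contribute less than $c/2$. This gives $m_1$.
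\end{proof}

\subsection{Nodal domains meeting a cell}

We set
\[
K:=\max\big(|\xi_{m_0}|,\kappa^{1/2}\big)\in[\kappa^{1/2},\kappa],\qquad v(x,y):=\sum_{m\ge0}u_m(y)\sin mx .
\]
With $j=|m-m_0|$, we have $m\le2\kappa(1+j)$ and $|\xi_m|\le2K(1+j)$. For complex $y$, we have $|u_m(y)|\le A_me^{|\xi_m|\dist(y,[0,a])}$. By \eqref{loc}, the series for $u$ and $v$ therefore define holomorphic functions satisfying
\begin{equation}\label{hol}
|u|+|v|\le e^{CL}\qquad\text{for }|\operatorname{Im}x|\le\delta_1/\kappa,\quad\dist(y,[0,a])\le\delta_1/K,
\end{equation}
where $\delta_1:=\rho/8$. Both solve $\Delta w+\mu w=0$.

\begin{lem}\label{lemLower}
Every square of side $\kappa^{-2}$ in $\overline\Omega$, with sides parallel to the axes, contains a point where $|u|\ge\exp(-CL^4)$. So does every segment of length $\kappa^{-2}$ in the bottom side.
\end{lem}

\begin{proof}
We have $A_{m_0}\ge1$ and $\xi_{m_0}^2\ge-C$. Hence $|u_{m_0}(0)|\ge c$, and every interval of length $\kappa^{-2}$ in $[0,a]$ contains a $y$ with $|u_{m_0}(y)|\ge c\kappa^{-2}$. For such a $y$, or for $y=0$, apply Proposition \ref{propSum} to $u(\cdot,y)$, with $\Theta=\mathbb Z$, $\theta_0=m_0$ and $X=CL$.
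\end{proof}

Let $\delta_2:=\min(\delta_1/4,1/10)$, $r_1:=\delta_2/\kappa$ and $r_2:=\delta_2/K$. We cut $\overline\Omega$ by horizontal and vertical lines into closed \emph{cells}, of width in $[r_1/2,r_1]$ and height in $[r_2/2,r_2]$. The next lemma uses the familiar relation between growth and sign changes on a closed curve (compare \cite{NPS}).

\begin{lem}\label{lemCell}
Each cell meets the closures of at most $CL^4$ nodal domains of $u$.
\end{lem}

\begin{proof}
Let $(x_0,y_0)$ be the center of the cell, and let $\mathcal E_t$ be the open ellipse with this center and with semi-axes $tr_1$ and $tr_2$. The cell lies in $\mathcal E_1$. By Lemma \ref{lemLower}, we can choose $t\in(1,2)$ so that $|u|\ge\exp(-CL^4)$ at some point of $\partial\mathcal E_t$. By \eqref{hol}, the periodic function
\[
\theta\mapsto u(x_0+tr_1\cos\theta,\;y_0+tr_2\sin\theta)
\]
is holomorphic and bounded by $e^{CL}$ for $|\operatorname{Im}\theta|\le1$. By Jensen's formula, it has at most $CL^4$ real zeros in a period. Thus at most $CL^4$ nodal domains meet $\partial\mathcal E_t$.

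It remains to check that no nodal domain $D$ is contained in $\mathcal E_t$. The function $w=u\mathbf 1_D$ belongs to $H^1(\Omega)$, and $q(w,w)=q(u,w)=\mu\|w\|^2$. If $D\subset\mathcal E_t$, then $w$ vanishes outside a vertical strip of width $4r_1$, so $\|w\|\le4r_1\|\partial_xw\|$. By \eqref{form}, this gives $\mu+C\ge1/(32r_1^2)\ge3\mu$, which is false.
\end{proof}

There are at most $C\kappa K$ cells, and therefore
\begin{equation}\label{crude}
\nu(u)\le CL^4\kappa K .
\end{equation}

\subsection{Second main step: the imbalance between the two waves}

In this subsection we assume that $K\ge L^9\kappa^{1/2}$, so that $K=\xi_{m_0}$. Let
\[
N:=L^{17},\qquad W:=\{m\ge0\,;\,|m-m_0|\le N\}.
\]
For $m\in W$ we have $|\xi_m^2-K^2|\le3\kappa N\le3K^2/L$. Hence $K/2\le\xi_m\le2K$ and $|\alpha_m|=A_m$. We define the two waves and their \emph{imbalance} by
\[
U_\pm:=\sum_{m\in W}\alpha_me^{i(mx\pm\xi_my)},\qquad I:=|U_+|^2-|U_-|^2 .
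\]
By \eqref{loc}, we have on $\overline\Omega$
\begin{equation}\label{waves}
|U_\pm|\le CL,\qquad\Big|u+iv-\frac{U_++U_-}2\Big|\le e^{-\rho N/2}.
\end{equation}
Expanding the squares gives
\[
I(x,y)=4\sum_{j\ge1}I_j(y)\sin jx,\qquad I_j(y):=\sum_{m,\,m+j\in W}\alpha_m\alpha_{m+j}\sin\big((\xi_m-\xi_{m+j})y\big).
\]

\begin{lem}\label{lemImb}
Each cell contains a point where $|I|\ge\eta:=\exp(-CL^{16})$.
\end{lem}

\begin{proof}
Let $d:=|m_1-m_0|$ and $m_*:=\min(m_0,m_1)$. Put $\omega_m:=\xi_m-\xi_{m+d}$ and $\sigma:=\kappa^2/K^3$. The second derivative of $t\mapsto\sqrt{\mu-t^2}$ is $-\mu(\mu-t^2)^{-3/2}$, and $1\le d\le C$. For the indices occurring in $I_d$, it follows that
\[
c\sigma\le\omega_{m+1}-\omega_m\le C\sigma .
\]
We also have $\omega_m\ge(2m+1)/(4K)\ge c\sigma$. Indeed, $\sigma\le4/K$ if $K\ge\kappa/2$, and otherwise $m\ge\kappa/2$ and $\sigma\le\kappa/K$.

In the variable $t=c\sigma y$, the frequencies $\pm\omega_m/(c\sigma)$ of $I_d$ are thus at mutual distance at least $1$. Let $\theta_0:=\omega_{m_*}/(c\sigma)\le C\kappa^2$. Then $|\omega_m/(c\sigma)-\theta_0|\le C|m-m_*|$, and Proposition \ref{propLoc} gives
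\[
|\alpha_m\alpha_{m+d}|\le e^{CL-\rho|m-m_*|},\qquad|\alpha_{m_*}\alpha_{m_*+d}|\ge c/\kappa .
\]
The vertical side of a cell has length at least $c\kappa^{-2}$ in the variable $t$. By Proposition \ref{propSum} with $X=CL$, it contains a $y$ such that $|I_d(y)|\ge\exp(-CL^4)$.

By \eqref{loc}, we have $|I_j(y)|\le e^{CL-\rho j/2}$ for all $j$. We conclude by applying Proposition \ref{propSum} to $I(\cdot,y)$, with $\Theta=\mathbb Z$, $\theta_0=d$ and $X=CL^4$.
\end{proof}

\begin{lem}\label{lemBad}
At most $CL^{17}\kappa^2/K$ cells contain a common zero of $u$ and $v$.
\end{lem}

\begin{proof}
At a common zero, \eqref{waves} gives
\[
|I|\le|U_++U_-|\,(|U_+|+|U_-|)\le CLe^{-\rho N/2}\le\eta/8 .
\]
The function $I$ is a linear combination of exponentials $e^{i(\lambda_1x+\lambda_2y)}$ with $|\lambda_1|+|\lambda_2|\le CN\kappa/K$, and the moduli of its coefficients add up to at most $CL^2$. Let $\Pi$ be its Taylor polynomial at the origin of degree $M:=\lceil C'N\kappa/K\rceil$, with $C'$ a large constant. Then $|I-\Pi|\le CL^2e^{-M}\le\eta/8$ on $\overline\Omega$.

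By Lemma \ref{lemImb}, a cell containing a common zero contains a point where $|\Pi|\le\eta/4$ and a point where $|\Pi|\ge7\eta/8$. It therefore meets the curve $\{\Pi^2=t^2\}$ for every $t\in(\eta/4,\eta/2)$. Choose $t$ so that this curve contains none of the $O(\kappa)$ lines of the grid. It then meets these lines in at most $CM\kappa$ points, each of which belongs to at most four cells. It also has at most $CM^2$ connected components \cite{Mil}. A cell which meets the curve contains either one of these points or a whole component. Since $M\le\kappa$, there are at most $CM\kappa$ such cells.
\end{proof}

By Proposition \ref{propCommon}, the closure of each nodal domain meets either a cell counted in Lemma \ref{lemBad} or one of the $O(\kappa)$ cells along $\partial\Omega$. Lemma \ref{lemCell} gives $\nu(u)\le CL^{21}\kappa^2/K$. When $K<L^9\kappa^{1/2}$, we use \eqref{crude} instead. In all cases,
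\begin{equation}\label{upper}
\nu(u)\le CL^{22}\,\frac{\kappa^2}K .
\end{equation}

\subsection{The lower bound}

If $m_0\ge\kappa/2$, let $f(t):=u(t,0)$ on $[0,\pi]$ and $\omega:=m_0$. Otherwise, let $f(t):=u(0,t)$ on $[0,a]$ and $\omega:=\xi_{m_0}$. In both cases $\kappa/2\le\omega\le\kappa+1$. We claim that
\begin{equation}\label{side}
\max_J|f|\ge\exp(-CL^4)\qquad\text{for every subinterval $J$ of length }1/\kappa .
\end{equation}
In the first case, this is Lemma \ref{lemLower}. In the second, put $\varepsilon:=\max_J|f|$. By \eqref{hol} and \eqref{two}, we have $|f|\le\varepsilon^ce^{CL}$ in the complex $\delta_1/(2\kappa)$-neighborhood of $J$. Since $u$ is even in $x$ and solves the Helmholtz equation, its Taylor expansion is
\[
u(x,y)=\sum_{j\ge0}\frac{(-1)^jx^{2j}}{(2j)!}(\mu+\partial_y^2)^jf(y).
\]
Cauchy's estimates then give $|u|\le C\varepsilon^ce^{CL}$ on $[0,c/\kappa]\times J$. Comparing with Lemma \ref{lemLower} proves \eqref{side}.

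Let $\tau:=\pi/\omega$ and $B:=2L^5$, and consider the average
\[
F(t):=2^{-B}\sum_{j=0}^B\binom Bj f\big(t+(j-B/2)\tau\big),
\]
wherever it is defined. Averaging multiplies $\cos\theta t$ by $\cos^B(\theta\tau/2)$, and $|\cos(\theta\tau/2)|\le C|\theta-\omega|/\kappa$. The $m$-th term in the series for $f$ has a real frequency within $C|m-m_0|$ of $\omega$. The only exceptions are the terms with $m>\kappa$ in the second case, and their sum is $O(e^{-c\kappa})$. By \eqref{loc},
\[
|F|\le e^{CL}(CB/\kappa)^B+Ce^{-c\kappa}\le e^{-L^5}.
\]
Suppose that $f$ does not change sign on an interval of length $(B+1)\tau$. By \eqref{side}, its middle subinterval of length $\tau$ contains a $t$ with $|f(t)|\ge\exp(-CL^4)$. Keeping only the central term gives $|F(t)|\ge|f(t)|/(B+1)$, a contradiction.

One side of $\Omega$ therefore carries at least $c\kappa/L^5$ successive points at which $u$ has alternating signs. Label each point by the nodal domain adjacent to it. Consecutive labels differ, and by the Jordan curve theorem no subsequence has the form $D,D',D,D'$ with $D\ne D'$. A sequence with these two properties and $\nu$ distinct labels has length at most $2\nu-1$. Hence
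\begin{equation}\label{lower}
\nu(u)\ge c\,\kappa/L^5 .
\end{equation}

\subsection{End of the proof}

Recall that $\kappa$ is comparable to $k^{1/2}$, that $L=k^{o(1)}$, and that $K\ge\kappa^{1/2}$. Statement i therefore follows from \eqref{upper} and \eqref{lower}.

Call $k$ \emph{exceptional} if $K\le\kappa/\log\kappa$ for some eigenfunction associated with $\mu_k$. For the other indices, \eqref{upper} gives $\nu(u)\le CL^{22}\kappa\log\kappa$. To prove statement ii, it remains to show that the exceptional indices have density zero.

Let $k$ be exceptional. Since the cluster containing $m_0$ depends only on $\mu$, every eigenfunction associated with $\mu=\mu_k$ has $|\mu-m_0^2|\le C\kappa^2/\log^2\kappa$. By \eqref{loc}, we have $\|u\|\ge c$, $\sum b_m^2\le CL$ and $\sum|m^2-m_0^2|A_m^2\le C\kappa L^2$. The identity $q(u,u)=\mu\|u\|^2$ then gives
\[
\|\partial_yu\|^2\le\frac{C\kappa^2}{\log^2\kappa}\|u\|^2,\qquad\|\partial_xu\|^2\le C\kappa^2\|u\|^2 .
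\]
If $\kappa\le T$, at least half of $\|u\|^2$ is thus carried by the functions $\cos(mx)\cos(\pi ly/a)$ with $m\le CT$ and $l\le CT/\log T$. Apply Bessel's inequality to an orthonormal basis of eigenfunctions. It shows that there are $O(T^2/\log T)$ exceptional indices with $\mu_k\le T^2$, out of at least $cT^2$ indices. This proves Theorem \ref{main}.

\section{Proof of the auxiliary results}\label{secAux}

\subsection{Proof of Proposition \ref{propCommon}}

The nodal set of $u$ is locally a finite union of smooth arcs meeting at equal angles, and $\nabla u$ vanishes on it only at isolated points \cite{Che}. Let $\Gamma\subset\partial D$ be the boundary of the unbounded component of $\RR^2\setminus\overline D$. It is a piecewise smooth Jordan curve whose interior is contained in $\Omega$, and $D$ lies on the inner side of each of its arcs. The normal derivative $\partial_{\mathbf n}u$ therefore has one sign on $\Gamma$, and vanishes at finitely many points only. Green's formula in the interior of $\Gamma$ gives $\int_\Gamma v\,\partial_{\mathbf n}u=0$. As $\Gamma$ is connected, $v$ has a zero on it.

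\subsection{Proof of Proposition \ref{propSum}}

Here the constants depend only on $\gamma$. Suppose first that, for some $Y\ge X$, a sum $\phi$ with $1$-separated frequencies has coefficients bounded by $e^{Y-\gamma|\theta|}$, one of which has modulus at least $e^{-Y}$. Then $|\phi|\le Ce^Y$ for $|\operatorname{Im}t|\le\gamma/2$. Ingham's inequality \cite{Ing} states that $\int_{J_0}|\phi|^2\ge c\sum|\phi_\theta|^2$ for every interval $J_0$ of length $7>2\pi$. Together with \eqref{two}, it gives
\begin{equation}\label{first}
\max_J|\phi|\ge\exp(-CXY)\qquad\text{whenever }|J|\ge e^{-X}.
\end{equation}
If $\theta_0\le X^3$, we apply this to $f$ with $Y=X+\gamma X^3$, and we are done.

Suppose now that $\theta_0>X^3$. Let $\tau:=\pi/(2\theta_0)\ge e^{-X}$, let $Sf(t):=f(t+\tau)$, and put $F:=\big(\frac{1-iS}2\big)^Bf$, with an integer $B$ to be chosen. The coefficients of $F$ are $\lambda(\theta)^Bf_\theta$, where $\lambda(\theta)=(1-ie^{i\theta\tau})/2$. Note that
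\[
\lambda(\theta_0)=1,\qquad|\lambda(\theta)|\le\min\big(1,|\theta+\theta_0|/\theta_0\big).
\]
Write $F=F_++F_-$, according as $\theta\ge0$ or $\theta<0$. We apply \eqref{first} to $e^{-i\theta_0t}F_+$, with $Y=X$. This shows that $|F_+|$ reaches $\exp(-C_1X^2)$ on every interval of length $\tau$, with $C_1$ independent of $B$. Take $B:=\lceil2C_1X^2\rceil$. For $X$ large,
\[
|F_-|\le Ce^X\Big(\frac{2B}{\gamma\theta_0}\Big)^B\le Ce^{X-B}\le\tfrac12\exp(-C_1X^2).
\]
Now $F(t)$ is a combination of $f(t),\dots,f(t+B\tau)$ whose coefficients have moduli adding up to $1$. Hence $|f|$ reaches $\frac12\exp(-C_1X^2)$ on every interval $J_0$ of length $r:=(B+1)\tau$. We have $r\le C/X\le\gamma/2$, so $|f|\le Ce^{X+\theta_0r}\le e^{CX^2}$ in the $r$-neighborhood of $J_0$. Choosing $J_0\supset J$ and applying \eqref{two}, we get $\max_J|f|\ge\exp(-CX^3)$.

\subsection{Proof of Lemma \ref{lemSparse}}

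Let $\beta:=a^2/\pi^2$. For almost every $a$, we have $\dist(j\beta,\mathbb Z)\ge cj^{-2}$ for all $j\ge1$. Put $\varphi(m):=\beta(\mu-m^2)/Q$. The number of squares modulo $Q$ is $\prod_{\varpi|Q}\frac{\varpi+1}2\le(2/3)^sQ$, where $\varpi$ runs over primes. By \eqref{lattice}, the numbers $\varphi(m)$ with $m\in\Res$ therefore lie, modulo $1$, in a union of at most $(2/3)^sQ$ arcs of length $C/Q$. Since $(2/3)^s\le(\log\kappa)^{-4}$, it suffices to show that each arc receives at most $CL/Q$ of any $L$ consecutive values of $\varphi$.

Let $S_j:=\sum_me^{2\pi ij\varphi(m)}$, the sum being over these $L$ integers, and let $1\le j\le Q$. For $1\le d\le Q^4$, the function $j\varphi(m+d)-j\varphi(m)$ is affine in $m$. Its slope $-2jd\beta/Q$ is at distance at least $cQ^{-11}$ from $\mathbb Z$, so the corresponding exponential sums over intervals are $O(Q^{11})$. Van der Corput's inequality with $Q^4$ shifts \cite[Chapter 1]{KN} gives
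\[
|S_j|^2\le C\big(L^2Q^{-4}+LQ^{11}\big)\le CL^2Q^{-4}.
\]
By the Erd\H os--Tur\'an inequality \cite[Chapter 2]{KN}, the number of values in one arc is at most $CL/Q+C\sum_{j\le Q}|S_j|/j\le CL/Q$.

\subsection{Proof of Lemma \ref{lemLevels}}

It is enough to consider $a$ in a compact subinterval of $(0,\infty)$, on which the constants below are uniform. We first show that every eigenfunction $w$ of every $H_\Lambda$ satisfies
\begin{equation}\label{trace}
\int_0^\pi w(x,a)^2\,dx\le C\|w\|^2 .
\end{equation}
Let $E$ be its eigenvalue. The components $w_m$ satisfy \eqref{system}, with $\mu$ replaced by $E$ and with the indices restricted to $\Lambda$. In particular $\sum w_m'(a)^2\le C\sum w_m(a)^2$. If $m^2-E\ge\tau^2$, then $|w_m'(a)|\ge\tau\tanh(\tau a)|w_m(a)|$. For a large constant $\tau$, these indices thus carry at most half of $\sum w_m(a)^2$. For the other indices, the explicit form of $w_m$ gives $w_m(a)^2\le C\int_0^aw_m^2$. This proves \eqref{trace}.

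Let $E_{\Lambda,i}(a)$ be the $i$-th eigenvalue of $H_\Lambda$. After the change of variable $y=at$, the numbers $a^2E_{\Lambda,i}(a)$ are the eigenvalues of the form
\[
a^2\|\partial_xw\|^2+\|\partial_tw\|^2+a\int_0^\pi p(x)\,w(x,1)^2\,dx
\]
on a space independent of $a$. By analytic perturbation theory \cite[Chapter VII]{Kat}, they are continuous and piecewise analytic in $a$. Their derivative is $2a\|\partial_xw\|^2+\int_0^\pi p\,w(x,1)^2dx$, where $w$ is a normalized eigenfunction. The first norm lies between $\min\Lambda$ and $\max\Lambda$, and the integral is bounded by \eqref{trace}. If $\max\Lambda<\min\Lambda'$ and $\min\Lambda'$ exceeds a suitable constant, it follows that
\[
\frac d{da}\Big(a^2E_{\Lambda',j}(a)-a^2E_{\Lambda,i}(a)\Big)\ge2a\,(2\min\Lambda'-1)-C\ge1 .
\]
The set of $a$ for which $|E_{\Lambda',j}-E_{\Lambda,i}|<T^{-10}$ therefore has measure at most $CT^{-10}$.

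By the min-max principle, $E_{\Lambda,i}\ge\mu_i$, so eigenvalues not exceeding $T^2$ have index at most $CT^2$. For each $T$, there are thus at most $CT^8$ quadruples $(\Lambda,\Lambda',i,j)$ to consider. Since $\sum_TT^{-2}<\infty$, the Borel--Cantelli lemma concludes the proof.

\section{Boxes in higher dimensions}\label{secBox}

We now prove Theorem \ref{boxes}. By separation of variables, the eigenvalues of the box are
\[
\mu_j(\Omega_a,h_p)+\pi^2\sum_{i=3}^n\frac{l_i^2}{a_i^2},\qquad j\ge1,\quad l_i\ge0 .
\]
An equality between two of these numbers with different multi-indices $(l_i)$ confines $(a_3,\dots,a_n)$ to a null set, and there are countably many such equalities. For almost every choice of the side lengths, every eigenfunction is therefore of the form
\[
u(x,y)\prod_{i=3}^n\cos(\pi l_ix_i/a_i),
\]
with $u$ an eigenfunction on $\Omega_a$. It has $\nu(u)\prod_i(l_i+1)$ nodal domains. If its eigenvalue is $E$, Theorem \ref{main} bounds this number by $E^{\frac34+\frac{n-2}2+o(1)}$. Its rank $k$ is comparable to $E^{n/2}$, which gives the bound $k^{1-\frac1{2n}+o(1)}$. In the Dirichlet case, the products of sines with equal indices have at least $cE^{n/2}$ nodal domains, so the Pleijel constant is positive.

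\end{document}
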